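\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\CP}[2]{#1\,\square\,#2}
\newcommand{\verts}[1]{\mathsf{v}(#1)}
\newcommand{\col}[1]{\mathsf{col}(#1)}
\newcommand{\bip}[1]{\mathsf{bip}(#1)}

\title[Clique Minors and Independent Sets in Products]{Clique Minors, Independent Sets and\\ Colourings of Cartesian Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{Hadwiger number} $\eta(G)$ is the order of a largest complete minor of $G$. Hadwiger's Conjecture, that $\chi(G)\leq\eta(G)$, was recently disproved by $n$-vertex graphs with no independent set of size $n/\eta(G)$.

This paper shows that no Cartesian product fails in this way. For connected graphs $G$ and $H$, each having an edge, we prove that:
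\begin{itemize}
\item the product $P=\CP{G}{H}$ has an independent set of size at least $|V(P)|/\eta(P)$, and
\item if $\chi(G)=k\geq m=\chi(H)$, then $\eta(P)\geq(1-o(1))\,k\sqrt{m}$ as $m\to\infty$.
\end{itemize}
The first bound is tight up to replacing $\eta(P)$ by $\eta(P)-1$. The second is asymptotically attained by complete graphs, so the failure of Hadwiger's Conjecture in the factors leaves no first-order trace in the product. We also disprove a conjecture of Wood on double-grids. Hadwiger's Conjecture itself remains open for $\CP{G}{K_2}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

A \emph{$K_n$-model} in a graph $G$ is a family of $n$ disjoint connected subgraphs with an edge between every two of them. The largest such $n$ is the \emph{Hadwiger number} $\eta(G)$. Hadwiger conjectured that $\chi(G)\leq\eta(G)$. Since some colour class has at least the average size, the conjecture would imply that
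\begin{equation}\label{eqn:Ind}
\alpha(G)\geq\verts{G}/\eta(G),
\end{equation}
where $\alpha(G)$ is the independence number and $\verts{G}$ is the order of $G$.

Duchet and Meyniel \cite{DM} proved \eqref{eqn:Ind} to within a factor of $2$. Fox \cite{Fox} lowered the factor below $2$, and Balogh and Kostochka \cite{BK} reached $1.948$. In 2026, OpenAI \cite{OpenAI} disproved \eqref{eqn:Ind}, and with it Hadwiger's Conjecture, using graphs with $\alpha=2$. Ryan then showed that the ratio $\chi/\eta$ can approach $\frac32$, while Norin and Steiner had shown that it is bounded; see \cite{PW} for both results. The best explicit bound we know of is $\chi\leq30\eta$, due to Postle and Wood \cite{PW}.

Clique minors in Cartesian products have been studied since the work of Miller \cite{Miller}; see \cite{CKR,CS,Wood}. Following Wood \cite{Wood}, call $\CP{G}{H}$ \emph{non-trivial} if $G$ and $H$ are connected and each has an edge. Our first result is that \eqref{eqn:Ind} holds for all such products, without exception.

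\begin{theorem}\label{thm:Main}
Every non-trivial product $P$ satisfies $\alpha(P)\geq\verts{P}/\eta(P)$.
\end{theorem}

There is almost no room in this inequality. If $T$ is a tree with an edge and $k\geq2$, then $P=\CP{K_k}{T}$ has $\verts{P}/\alpha(P)=k$, and $\eta(P)=k+1$ by \cite{Wood}.

Our second result asymptotically determines the least Hadwiger number of a product whose factors have given chromatic numbers.

\begin{theorem}\label{thm:Sharp}
For $k\geq m$, the minimum of $\eta(\CP{G}{H})$ over all graphs $G$ and $H$ with $\chi(G)=k$ and $\chi(H)=m$ is $(1+o(1))\,k\sqrt{m}$, where $o(1)\to0$ as $m\to\infty$, uniformly in $k$.
\end{theorem}

Chandran, Kostochka and Raju \cite{CKR} proved that $\eta(\CP{K_k}{K_m})=(1+o(1))\,k\sqrt m$. Theorem~\ref{thm:Sharp} would therefore have followed from Hadwiger's Conjecture. Because of Ryan's examples, an argument that first contracts each factor to a clique must lose a factor of $(3/2)^{3/2}$. We instead let branch sets overlap in $G$, and use a negligible part of $H$ to pull them apart. Table~\ref{tab:Results} compares our bounds with earlier ones.

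\begin{table}[hbt]
\caption{Lower bounds on the Hadwiger number of products. Here $k=\chi(G)\geq\chi(H)=m$ in the second row, and $n\geq4m^2$ in the third.}\label{tab:Results}
\small
\begin{tabular}{cccc}
\hline
graph & previous best & new result & reference\\\hline
non-trivial $P$ & $\verts{P}/(1.948\,\alpha(P))$ & $\verts{P}/\alpha(P)$ & Theorem~\ref{thm:Main}\\
$\CP{G}{H}$ & $(30^{-3/2}-o(1))\,k\sqrt m$ & $(1-o(1))\,k\sqrt m$ & Theorem~\ref{thm:Sharp}\\
$\CP{\CP{P_n}{P_m}}{P_2}$ & $m+2$ & $2m-1$ & Proposition~\ref{prop:Grid}\\\hline
\end{tabular}
\end{table}

Section~\ref{sec:Triangle} builds clique minors in $\CP{G}{K_3}$, which are used in both theorems. Theorem~\ref{thm:Sharp} is proved in Section~\ref{sec:Sharp}. The key case of Theorem~\ref{thm:Main} is that of a bipartite factor. It is handled through connected dominating sets in Sections~\ref{sec:Prisms} and \ref{sec:Independent}.

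\subsection{Hadwiger's Conjecture}

Whether Hadwiger's Conjecture holds for every non-trivial product is the main question raised in \cite{Wood}. With $\chi(G)\geq\chi(H)$, it is known to hold in the following cases, among others:
\begin{itemize}
\item $\chi(H)$ is not too small in terms of $\chi(G)$ \cite{CKR};
\item $H$ has more than $\chi(G)$ vertices \cite{Wood};
\item the treewidth of $G$ is large in terms of $\chi(G)$ \cite{Wood}.
\end{itemize}
Wood also showed that the question reduces to the \emph{prism} $\CP{G}{K_2}$. We do not settle this case. Theorem~\ref{thm:Main} shows only that a counterexample cannot be certified by its independence number, as the known counterexamples for general graphs are. Section~\ref{sec:Conjecture} describes what remains.

\section{Preliminaries}

Graphs are finite, simple and non-empty, and $[n]:=\{1,\dots,n\}$. We often identify a vertex set with the subgraph it induces. Two disjoint sets are \emph{adjacent} if some edge joins them. The members of a $K_n$-model are its \emph{branch sets}. A set $D$ is \emph{dominating} if every vertex outside $D$ has a neighbour in $D$. A \emph{claw} is an induced $K_{1,3}$. Let $K^*_{s,t}$ be the graph obtained from $K_{s,t}$ by making the side of size $s$ a clique.

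\subsection{Graph Products}

The \emph{product} $\CP{G}{H}$ has vertex set $V(G)\times V(H)$. Two vertices are adjacent when they agree in one coordinate and are adjacent in the other. The \emph{column} of $v\in V(G)$ is $\{v\}\times V(H)$. If $G'$ is a minor of $G$ and $H'$ is a minor of $H$, then $\CP{G'}{H'}$ is a minor of $\CP{G}{H}$. Sabidussi \cite{Sabidussi} proved that $\chi(\CP{G}{H})=\max\{\chi(G),\chi(H)\}$.

\subsection{Graph Minors}

We use three results from the literature. The first refines a theorem of K\"uhn and Osthus \cite{KO}.

\begin{lemma}[Kostochka and Prince \cite{KP}]\label{lem:KP}
If $t/\log_2t\geq1000s$, then every graph with average degree at least $t+8s\log_2s$ has a $K^*_{s,t}$ minor.
\end{lemma}

\begin{lemma}[Fradkin \cite{Fradkin}]\label{lem:Fradkin}
Every connected graph $G$ with no claw and with $\alpha(G)\geq3$ satisfies $\eta(G)\geq\verts{G}/\alpha(G)$.
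\end{lemma}

\begin{lemma}[Plummer, Stiebitz and Toft \cite{PST}]\label{lem:PST}
Every graph $G$ with no induced $4$-cycle and with $\alpha(G)\leq2$ satisfies $\eta(G)\geq\chi(G)$.
\end{lemma}

\section{Products with a Triangle}\label{sec:Triangle}

Let $(N_i:i\in I)$ be vertex sets in a graph. An \emph{odd link} is an induced path $(p_1,\dots,p_{2r})$ such that, for some distinct $i,j\in I$, the only vertex of the path in $N_i$ is $p_1$, and the only vertex of the path in $N_j$ is $p_{2r}$. The following dichotomy is a variant of the one used by Reed and Seymour \cite{RS} to bound the fractional chromatic number by $2\eta$.

\begin{lemma}\label{lem:Parity}
Let $C$ be a connected graph, let $I\neq\emptyset$, and let $(N_i:i\in I)$ be non-empty subsets of $V(C)$ with no odd link. Then $C$ has a connected induced bipartite subgraph $U$ with a side $A$ such that:
\begin{enumerate}[(a)]
\item $A$ meets every $N_i$, and
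\item for some $j\in I$, the set $N_j\cap V(U)$ consists of a single vertex $u\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be a minimal connected induced subgraph meeting every $N_i$. We may assume that $\verts{U}\geq2$. By minimality, every non-cut vertex $u$ of $U$ has an index $i(u)$ with $N_{i(u)}\cap V(U)=\{u\}$. Hence every induced path in $U$ between two non-cut vertices has even length, as otherwise it is an odd link.

Let $B$ be a block of $U$. For $z\in V(B)$, define a path $P_z$ as follows. If $z$ is not a cut vertex of $U$, let $P_z:=(z)$. Otherwise take a component of $U-z$ disjoint from $B$. It contains a non-cut vertex of $U$, for example one farthest from $z$. Let $P_z$ be a shortest path from $z$ to that vertex. For each edge $zz'$ of $B$, the paths $P_z$ and $P_{z'}$ together with $zz'$ form an induced path between two non-cut vertices. Thus the lengths of $P_z$ and $P_{z'}$ have opposite parity. So every block is bipartite, and therefore so is $U$.

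Fix a non-cut vertex $u$, let $j:=i(u)$, and let $A$ be the side containing $u$. Then (b) holds. For each $i\in I$, a shortest path in $U$ from $u$ to $N_i$ is not an odd link, so it has even length and ends in $A$. This proves (a).
\end{proof}

We now colour $G$ greedily, two colours at a time, and grow one branch set for each colour in use.

\begin{lemma}\label{lem:Triangle}
If $\chi(G)\geq k$, then there are pairwise disjoint and pairwise adjacent sets $Y_1,\dots,Y_k\subseteq V(G)$, and pairwise disjoint connected sets $B_1,\dots,B_k$ in $\CP{G}{K_3}$, such that $B_i$ contains at least two vertices of the column of each $y\in Y_i$.
\end{lemma}

\begin{proof}
Let $V(K_3)=[3]$. A \emph{state} consists of a connected induced subgraph $C$ of $G$, a set $I\subseteq[k-1]$, and sets $Y_i\subseteq V(G)\setminus V(C)$ and $B_i\subseteq(V(G)\setminus V(C))\times[3]$ for $i\in I$, such that:
\begin{enumerate}[(1)]
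\item the sets $Y_i$ and $B_i$, for $i\in I$, have the properties in the statement;
\item for each $i\in I$, the set $N_i$ of vertices of $C$ with a neighbour in $Y_i$ is non-empty;
\item $C$ has no proper colouring with colours in $[k-1]$ that avoids colour $i$ on $N_i$ for every $i\in I$.
\end{enumerate}
A component of $G$ with chromatic number at least $k$, together with $I=\emptyset$, is a state. Choose a state with $\verts{C}$ minimum. If $I=[k-1]$, then $Y_k:=V(C)$ and $B_k:=V(C)\times[3]$ complete the proof. Suppose that $I\neq[k-1]$. We colour a non-empty set $W\subseteq V(C)$ and enlarge the sets $B_i$.

\textbf{Case 1.} $I=\emptyset$: Let $W$ consist of any one vertex. Give it colour $1$, add $1$ to $I$, and let $B_1:=W\times[3]$.

\textbf{Case 2.} There is an odd link $W=(p_1,\dots,p_{2r})$ with $p_1\in N_i$ and $p_{2r}\in N_j$: Give $p_2,p_4,\dots$ colour $i$, and give $p_1,p_3,\dots$ colour $j$. Let $y\in Y_i$ be adjacent to $p_1$, and let $y'\in Y_j$ be adjacent to $p_{2r}$. By (1), there are distinct $a,b\in[3]$ with $(y,a)\in B_i$ and $(y',b)\in B_j$. Add $W\times\{a\}$ to $B_i$, and add $W\times\{b\}$ to $B_j$.

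\textbf{Case 3.} $I\neq\emptyset$ and there is no odd link: Take $U$, $A$, $j$ and $u$ from Lemma~\ref{lem:Parity}, and let $W:=V(U)$. Add a new index $i\in[k-1]$ to $I$. Give $A$ colour $i$, and give $W\setminus A$ colour $j$. Let $y\in Y_j$ be adjacent to $u$, choose $b$ with $(y,b)\in B_j$, and choose $a\neq b$. Let $B_i:=W\times\{a\}$, and add $W\times\{b\}$ to $B_j$.

In Cases 2 and 3, each $w\in W$ has one unused vertex left in its column. Add that vertex to $B_h$, where $h$ is the colour of $w$. In all cases, add each $w\in W$ of colour $h$ to $Y_h$, which starts empty if $h$ is new. Property (1) still holds. In Case 3, the new set $Y_i=A$ is adjacent to all the older sets by Lemma~\ref{lem:Parity}(a).

The colouring of $W$ is proper and avoids each old colour $h$ on $N_h$. By (3), it does not extend to $C$. So some component $C'$ of $C-W$ has no proper colouring from $[k-1]$ that avoids each colour $h\in I$ on the neighbours of the enlarged set $Y_h$. Delete from $I$ every $h$ for which $Y_h$ has no neighbour in $C'$. The result is a state with $\verts{C'}<\verts{C}$, a contradiction.
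\end{proof}

Any two $2$-element subsets of $[3]$ intersect. So an edge between $Y_i$ and $Y_j$ gives an edge between $B_i$ and $B_j$, and we have:

\begin{corollary}\label{cor:Triangle}
For every graph $G$, $\eta(\CP{G}{K_3})\geq\chi(G)$.
\end{corollary}

\section{Products of Graphs with Large Chromatic Number}\label{sec:Sharp}

This section proves Theorem~\ref{thm:Sharp}. The next lemma lets $G$ imitate $K_k$, at the cost of three extra vertices of the second factor for each piece in a column.

\begin{lemma}\label{lem:Transfer}
Let $\chi(G)\geq k$ and let $X$ be a finite set. For $i\in[k]$, let $\mathcal{S}_i$ be a family of at most $r$ pairwise disjoint subsets of $X$. Then $\CP{G}{K^*_{3r,|X|}}$ has pairwise disjoint connected sets $R(i,S)$, for $i\in[k]$ and $S\in\mathcal{S}_i$, such that $R(i,S)$ and $R(j,S')$ are adjacent whenever $i\neq j$ and $S\cap S'\neq\emptyset$.
\end{lemma}

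\begin{proof}
Label the clique side of $K^*_{3r,|X|}$ by $[3]\times[r]$, and the other side by $X$. Take the sets $Y_i$ and $B_i$ from Lemma~\ref{lem:Triangle}, and number the members of each $\mathcal{S}_i$. If $S$ is the $a$-th member of $\mathcal{S}_i$, let
\[R(i,S):=\{(v,(h,a)):(v,h)\in B_i\}\;\cup\;(Y_i\times S).\]
The first part is a copy of $B_i$, so it is connected. It meets the column of each $y\in Y_i$, so every vertex of the second part has a neighbour in it. The sets $R(i,S)$ are pairwise disjoint, because so are the sets $B_i$, the sets $Y_i$, and the members of each $\mathcal{S}_i$. Finally, let $i\neq j$ and $x\in S\cap S'$. An edge $yy'$ between $Y_i$ and $Y_j$ gives the edge $(y,x)(y',x)$ between $R(i,S)$ and $R(j,S')$.
\end{proof}

As in \cite{CKR}, the branch sets will be lines of a finite plane.

\begin{lemma}\label{lem:Plane}
If $p$ is prime and $\chi(G)\geq k$, then
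\[\eta(\CP{G}{K^*_{6p,\,p^2+3p+3}})\geq p(k-p).\]
\end{lemma}

\begin{proof}
Consider the affine plane of order $p$. Index its parallel classes by $d\in\{0,1,\dots,p\}$, with addition modulo $p+1$. Let $L_{d,1},\dots,L_{d,p}$ be the lines in class $d$. For distinct $d,d'$, let $e(d,d'):=(d+d',0)$ if $d<d'$, and let $e(d,d'):=(d+d',1)$ otherwise. For fixed $d$, the $2p$ values $e(d,d')$ and $e(d',d)$ are distinct.

Let $X$ consist of the $p^2$ points of the plane, new points $x_0,\dots,x_p$, and the $2(p+1)$ pairs in $\{0,\dots,p\}\times\{0,1\}$. Thus $|X|=p^2+3p+3$.

Let $q:=\lfloor k/(p+1)\rfloor$, and identify $q(p+1)$ elements of $[k]$ with the pairs $(b,d)$, where $b\in[q]$. For each triple $(b,d,a)$ with $a\in[p]$, place
\begin{itemize}
\item the \emph{main set} $L_{d,a}\cup\{e(d,d+a)\}$ in $\mathcal{S}_{(b,d)}$, and
\item the \emph{auxiliary set} $\{x_d,\,e(d,d+a)\}$ in $\mathcal{S}_{(b,d+a)}$.
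\end{itemize}
Each family $\mathcal{S}_{(b,d)}$ receives $2p$ pairwise disjoint sets. Apply Lemma~\ref{lem:Transfer} with $r=2p$. The two sets of a triple intersect and lie in different families, so the corresponding connected sets are adjacent. Their union is the branch set of the triple.

Consider two distinct triples. If they have different values of $d$, then their main sets lie in different families and share a point of the plane. If they have the same $d$, then their auxiliary sets lie in different families and share $x_d$. In both cases the branch sets are adjacent. Their number is $qp(p+1)\geq p(k-p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sharp}]
Fix $\varepsilon\in(0,\frac12)$ and let $m$ be large. By the prime number theorem, there is a prime $p$ between $(1-2\varepsilon)\sqrt m$ and $(1-\varepsilon)\sqrt m$. Let $s:=6p$ and $t:=p^2+3p+3$. Then $t/\log_2t\geq1000s$ and $t+8s\log_2s\leq m-1$. Since $\chi(H)=m$, some subgraph of $H$ has minimum degree at least $m-1$. By Lemma~\ref{lem:KP}, $H$ has a $K^*_{s,t}$ minor. By Lemma~\ref{lem:Plane}, and since $k\geq m$,
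\[\eta(\CP{G}{H})\geq p(k-p)\geq(1-2\varepsilon)(1-m^{-1/2})\,k\sqrt m.\]

The matching upper bound is due to \cite{CKR}; here is the short argument. Take a $K_N$-model in $\CP{K_k}{K_m}$. Its smallest branch set has $z\leq km/N$ vertices. Say it meets $a$ of the copies of $K_m$ and $b$ of the copies of $K_k$. Since it is connected, $a+b\leq z+1$. Every branch set meets one of these copies, so
\[N\leq am+bk\leq m+zk\leq m+k^2m/N.\]
Hence $N\leq k\sqrt m+m$.
\end{proof}

\section{Connected Dominating Sets and Clique Minors in Prisms}\label{sec:Prisms}

Let $V(K_2)=\{1,2\}$. Let $\col{G}$ be the largest $n$ such that $\CP{G}{K_2}$ has a $K_n$-model in which every branch set contains a whole column. Then
\begin{equation}\label{eqn:Col}
\eta(G)\leq\col{G}\leq\eta(\CP{G}{K_2}).
\end{equation}
A set that is dominating in either copy of $G$ is adjacent to every column disjoint from it. Thus branch sets can be added to such a model two at a time, one in each copy.

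\begin{lemma}\label{lem:Add}
Let $D$ be a connected dominating set of $G$.
\begin{enumerate}[(a)]
\item If $D\neq V(G)$, then $\eta(\CP{G}{K_2})\geq\col{G-D}+2$.
\item If $u,u'\notin D$ are distinct and $G':=G-D-\{u,u'\}$ is non-empty, then $\col{G}\geq\col{G'}+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), add the branch sets $D\times\{1\}$ and $D\times\{2\}$ to a model attaining $\col{G-D}$. They are adjacent to each other and to every column over $G-D$. For (b), do the same with a model attaining $\col{G'}$. Then add the column of $u$ to $D\times\{1\}$, and the column of $u'$ to $D\times\{2\}$.
\end{proof}

The next lemma covers the counterexamples to Hadwiger's Conjecture mentioned in Section~\ref{sec:Intro}.

\begin{lemma}\label{lem:AlphaTwo}
If $\alpha(G)\leq2$, then $\col{G}\geq\chi(G)$.
\end{lemma}

\begin{proof}
We use induction on $\verts{G}$. By Lemma~\ref{lem:PST} and \eqref{eqn:Col}, we may assume that $G$ has an induced cycle $(v_1,v_2,v_3,v_4)$. Let $Z_1$ be the column of $v_1$ together with $\{v_3,v_4\}\times\{1\}$. Let $Z_2$ be the column of $v_2$ together with $\{v_3,v_4\}\times\{2\}$. These sets are connected, disjoint and adjacent.

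Since $\alpha(G)\leq2$, both $\{v_1,v_3\}$ and $\{v_2,v_4\}$ are dominating. So $Z_1$ and $Z_2$ are adjacent to the column of every vertex off the cycle. Deleting the cycle lowers the chromatic number by at most $2$, and the result follows by induction. (If nothing is left, then $Z_1$ and $Z_2$ suffice.)
\end{proof}

To find small connected dominating sets we use the growth procedure of Duchet and Meyniel \cite{DM}. That a claw saves a vertex was observed by Kawarabayashi, Plummer and Toft \cite{KPT}. Here the saving is exactly what is needed to pay for the two columns in Lemma~\ref{lem:Add}(b).

\begin{theorem}\label{thm:Prism}
For every graph $G$,
\[\eta(\CP{G}{K_2})\geq\col{G}\geq\verts{G}/\alpha(G).\]
\end{theorem}

\begin{proof}
We use induction on $n:=\verts{G}$. Let $\alpha:=\alpha(G)$. Both $n$ and $\alpha$ are additive over components, so some component has ratio at least $n/\alpha$. Hence we may assume that $G$ is connected. By Lemmas~\ref{lem:AlphaTwo} and \ref{lem:Fradkin}, we may assume that $G$ has a claw. Then $G$ has an edge and $\col{G}\geq2$, so we may assume that $n>2\alpha$.

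Start with $D$ equal to the claw and $J$ equal to its set of leaves. Then $D$ is connected, $J\subseteq D$ is independent, and $|D|=2|J|-2$. While $D$ is not dominating, take a vertex $y$ at distance $2$ from $D$, and a neighbour $x$ of $y$ that has a neighbour in $D$. Add $x$ and $y$ to $D$, and add $y$ to $J$. This preserves the three properties. So $G$ has a connected dominating set $D$ with $|D|\leq2\alpha-2$.

Delete $D$ and any two further vertices. The remaining graph $G'$ has at least $n-2\alpha>0$ vertices, and $\alpha(G')\leq\alpha$. By Lemma~\ref{lem:Add}(b) and induction,
\[\col{G}\geq2+\frac{n-2\alpha}{\alpha}=\frac{n}{\alpha}.\qedhere\]
\end{proof}

\section{Independent Sets in Products}\label{sec:Independent}

Theorem~\ref{thm:Prism} is not yet enough for Theorem~\ref{thm:Main}. An independent set of $\CP{G}{K_2}$ consists of two \emph{disjoint} independent sets of $G$, so it can be smaller than $2\alpha(G)$. Let $\bip{G}$ be the largest order of an induced bipartite subgraph of $G$. To bound it, we need a connected dominating set that contains a maximum independent set.

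\begin{lemma}\label{lem:MaxCDS}
Every connected graph $G$ has a connected dominating set of size at most $2\alpha(G)-1$ that contains a maximum independent set.
\end{lemma}

\begin{proof}
Consider pairs $(J,D)$, where $J$ is a maximum independent set, $D$ is a non-empty connected set, and $|D|\leq2|D\cap J|-1$. A single vertex of $J$ gives such a pair. Choose one with $|D\cap J|$ maximum. It suffices to show that $J\subseteq D$, since $J$ is dominating.

Suppose not. If a vertex of $J\setminus D$ is within distance $2$ of $D$, then adding it to $D$, with at most one other vertex, gives a better pair. So all of $J\setminus D$ is at distance at least $3$ from $D$. Take a vertex $y$ at distance exactly $2$ from $D$, and a neighbour $x$ of $y$ that has a neighbour in $D$. Then $y\notin J$, so $y$ has a neighbour in $J$. All such neighbours lie outside $D$.

If $y$ has exactly one neighbour $z$ in $J$, then $(J\cup\{y\}\setminus\{z\},\,D\cup\{x,y\})$ is a better pair. If $y$ has two neighbours $z,z'$ in $J$, then $(J,\,D\cup\{x,y,z,z'\})$ is a better pair. Both are contradictions.
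\end{proof}

\begin{lemma}\label{lem:Bip}
For every connected graph $G$,
\[\eta(\CP{G}{K_2})\geq2\,\verts{G}/\bip{G}.\]
\end{lemma}

\begin{proof}
Let $n:=\verts{G}$, $\alpha:=\alpha(G)$ and $b:=\bip{G}$. Thus $\alpha\leq b\leq2\alpha$. If $G$ is bipartite, then $b=n$ and the claim is trivial. Otherwise $G$ has a $K_3$ minor, and $\eta(\CP{G}{K_2})\geq\eta(\CP{K_3}{K_2})\geq4$. So we may assume that $n>2b$.

Take $D$ from Lemma~\ref{lem:MaxCDS}. Then $G-D$ has more than $n-2\alpha>0$ vertices. Every independent set of $G-D$ is disjoint from the maximum independent set inside $D$, so $\alpha(G-D)\leq b-\alpha$. By Lemma~\ref{lem:Add}(a) and Theorem~\ref{thm:Prism},
\[\eta(\CP{G}{K_2})\geq2+\frac{n-2\alpha}{b-\alpha}=\frac{2n}{b}+\frac{(n-2b)(2\alpha-b)}{b(b-\alpha)}\geq\frac{2n}{b}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $P=\CP{G}{H}$ with $\chi(G)\geq\chi(H)$.

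First suppose that $H$ is not bipartite. Then $H$ has a $K_3$ minor. By Corollary~\ref{cor:Triangle} and Sabidussi's theorem,
\[\eta(P)\geq\chi(G)=\chi(P)\geq\verts{P}/\alpha(P).\]

Now suppose that $H$ is bipartite, with sides $H_1$ and $H_2$. Let $A_1$ and $A_2$ be disjoint independent sets of $G$ with $|A_1|+|A_2|=\bip{G}$. The sets
\[(A_1\times H_1)\cup(A_2\times H_2)\quad\text{and}\quad(A_1\times H_2)\cup(A_2\times H_1)\]
are independent in $P$, and their sizes sum to $\bip{G}\,\verts{H}$. Since $H$ has an edge, Lemma~\ref{lem:Bip} gives
\[\alpha(P)\geq\frac{\bip{G}\,\verts{H}}{2}\geq\frac{\verts{G}\,\verts{H}}{\eta(\CP{G}{K_2})}\geq\frac{\verts{P}}{\eta(P)}.\qedhere\]
\end{proof}

\section{Hadwiger Number of Double-Grids}\label{sec:Grid}

The prism over the $n\times m$ grid is called a \emph{double-grid}. For $n\geq m\geq2$, Wood \cite{Wood} proved that its Hadwiger number lies between $m+2$ and $2m+1$, and conjectured that it equals $m+2$. For long grids it is the upper bound that is nearly correct, so the conjecture fails for every $m\geq4$. The case $n=m$ remains open.

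\begin{proposition}\label{prop:Grid}
If $m\geq2$ and $n\geq2m(2m-1)$, then
\[\eta(\CP{\CP{P_n}{P_m}}{P_2})\geq2m-1.\]
\end{proposition}

\begin{proof}
Label the Hamilton cycle of the ladder $L:=\CP{P_m}{P_2}$ by $\mathbb{Z}_{2m}$, so that $x$ is adjacent to $1-x$ for every $x$. Place $2m-1$ pebbles on distinct vertices of $L$. A \emph{move} slides the pebble just behind the empty vertex forward along the cycle onto that vertex. Let $A_j$ be the arrangement after $j$ moves.

Give each pebble a branch set in $\CP{P_n}{L}$ as follows. For $j\in[n]$, in the $j$-th copy of $L$ it takes its positions in $A_{j-1}$ and $A_j$. These sets are connected and pairwise disjoint.

In $A_0,\dots,A_{2m-2}$, the empty vertex visits every gap between cyclically consecutive pebbles. So any two pebbles are an odd distance apart along the cycle in one of these arrangements. Every $2m-1$ moves rotate the whole arrangement by one step, so all rotations of this arrangement occur among $A_0,\dots,A_{n-1}$. In one of them the two pebbles occupy $x$ and $1-x$ for some $x$. Hence their branch sets are adjacent.
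\end{proof}

\section{On Hadwiger's Conjecture for Prisms}\label{sec:Conjecture}

Consider a non-trivial product $\CP{G}{H}$ with $\chi(G)\geq\chi(H)$. By Corollary~\ref{cor:Triangle} and Lemma~\ref{lem:AlphaTwo}, it satisfies Hadwiger's Conjecture if $H$ contains a cycle or if $\alpha(G)\leq2$. The inequality that remains to be proved is
\begin{equation}\label{eqn:Open}
\eta(\CP{G}{K_2})\geq\chi(G).
\end{equation}

Neither of our methods reaches \eqref{eqn:Open}. In Case 2 of Lemma~\ref{lem:Triangle}, the two branch sets can always enter an odd link in different copies of $G$, and this is what the third copy guarantees. In Theorem~\ref{thm:Prism}, each step deletes at most $2\alpha$ vertices and gains two branch sets, but the deleted vertices need not be $2$-colourable.

One possible route to \eqref{eqn:Open} is through complete bipartite minors. The prism over $K^*_{s,s}$ has a $K_{2s}$ minor. To see this, keep the $s$ clique vertices of the first copy as singletons, and join each clique vertex of the second copy to the column of its own vertex on the other side. Likewise, the prism over $K^*_{s,s+1}$ has a $K_{2s+1}$ minor. So \eqref{eqn:Open} would follow if every $k$-chromatic graph had a $K^*_{\lfloor k/2\rfloor,\lceil k/2\rceil}$ minor. This is a strengthening of a conjecture of Woodall and Seymour. Chen and Deng \cite{CD} proved it for graphs with independence number $2$, which gives another proof of \eqref{eqn:Open} for those graphs.

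\end{document}
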